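# Permanent chimera filaments of every knot and link type in oscillatory systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable knotted chimera filaments in the nonlocal Kuramoto model are known from simulations, for a few simple links and a limited range of coupling lags. We prove that such filaments exist for every knot and link type and every lag $0<\alpha<\pi/2$, and that they last forever. The oscillators are identical, and the coupling is symmetric, nonnegative and translation invariant. The kernel is a top-hat supplemented by a fixed finite number of long-range connections. It does not depend on the link, which is selected by the initial condition. The filament contains a positive fraction of the oscillators, and the tolerated perturbations do not shrink as the lattice grows. The result extends to the weakly coupled nonlocal complex Ginzburg-Landau equation.

**Introduction:** Knotted filaments have long been studied as organizing centers of waves in excitable media [1,2]. In Euler flows [3] and electromagnetic fields [4], every link is known to occur in some exact solution. For a dissipative medium the natural question is whether every link can also be stable.

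In nonlocally coupled oscillators, the filament of a scroll wave is a tube of unsynchronized oscillators, which makes the wave a chimera state [5–7]. Lau and Davidsen [8] found numerically that such tubes form Hopf links, trefoils and a few other structures. These survived for over $10^5$ rotations, with a stability range of about $0.61<\alpha<0.90$. Later simulations produced chains and collections of many Hopf links and trefoils [9]. With inertia, they also produced scroll rings and prescribed shapes made of solitary oscillators [10]. Continuum theory has treated unknotted three-dimensional patterns [11], and spatially tuned couplings prolong the life of vortex knots in a discrete Schrödinger lattice [12].

Simulations cannot decide whether these knots are permanent. The question is a real one, since chimeras in finite rings can be very long transients [13]. Permanent frequency separation has been proved in small and modular networks [14], but we know of no proof for a knotted filament.

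In this paper we prove that (i) one kernel supports chimera filaments of all link types, (ii) they persist for all time, also under bounded noise, and (iii) such a kernel exists for every $\alpha\in(0,\pi/2)$. The equation is that of Ref. [8], but the kernel has additional connections, and our proof needs them.

**Phase oscillators:** On the periodic lattice $\mathbb Z_L^3$ we consider

$$\dot\theta_x=\sum_d G(d)\sin(\theta_{x+d}-\theta_x-\alpha)+\xi_x(t),\tag{1}$$

where $\xi$ is a continuous perturbation, possibly zero. The local mean field is $w_x=\sum_dG(d)e^{i\theta_{x+d}}$. Put $k=2\pi/L$. The kernel is $G=G_0+G_1+G_2$, with the following parts.

- $G_0$ is the top-hat of radius $R=\varrho L$, where $0<\varrho<1/4$. We fix the unit of time by $\sum_dG_0(d)\cos kd_1=1$.
- $G_1$ equals $c/\sqrt p$ at the offsets $\pm s_t$ and vanishes elsewhere.
- $G_2$ equals $\mu/n$ at the offsets $\pm d_t$ and vanishes elsewhere.

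Here $p$ is an odd prime, $n$ is a positive integer, $\mu>0$, and

$$\begin{aligned}s_t&=L\left(\tfrac14,\tfrac tp,\tfrac{t^2}p\right),&&0\le t<p,&c&=\tfrac12\sqrt{2+\tan^2\alpha},\\ d_t&=L\left(\tfrac14,0,\tfrac{4^t}m\right),&&1\le t\le n,&m&=4^{n+2}.\end{aligned}\tag{2}$$

The size $L$ is a multiple of $pm$. All oscillators are equivalent, and each has $2p+2n$ connections besides the top-hat. Since $G\ge0$, uniform synchrony is linearly stable. The plane wave $\theta_x=kx_1-t\sin\alpha$, a twisted state [15], is also a solution. It will be the background of the knots.

**Existence of knots:** We first show that an essentially arbitrary mean field can be maintained in a cube whose side is proportional to $L$.

**Theorem 1.** *Let $0<\alpha<\pi/2$, $0<\varrho<1/4$ and $0<\varepsilon<\frac12\min(\sin\alpha,1-\sin\alpha)$. There are constants $p,n,\mu,\lambda,\varepsilon_0>0$ such that the following holds for all sufficiently large multiples $L$ of $pm$.*

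*Let $B=\{0,\dots,\ell-1\}^3$ with $\ell=\lfloor\lambda L\rfloor$. Let $W:B\to\mathbb C$ be any function with $|W_x|\le1$ and $\big||W_x|-\sin\alpha\big|\ge\varepsilon$. Then there is a configuration $\vartheta^*$, equal to zero on all but a fraction $\varepsilon$ of the lattice, with the following property. Suppose that*

$$|\theta_x(0)-kx_1-\vartheta_x^*|\le\varepsilon_0,\qquad|\xi_x(t)|\le\varepsilon_0\qquad\text{for all }x,t.$$

*Then there is a collective phase $\psi(t)$ with $|\dot\psi+\sin\alpha|\le\varepsilon$ such that, with $\vartheta_x=\theta_x-kx_1-\psi$, for all $t\ge0$:*

*(a) $|w_xe^{-i(kx_1+\psi)}-W_x|\le\varepsilon$ on $B$.*

*(b) Every $x\in B$ with $|W_x|<\sin\alpha$ drifts: $\dot\vartheta_x\ge\varepsilon/2$. All limit points of $\vartheta_x(t)/t$ as $t\to\infty$ lie within $\varepsilon$ of $\sqrt{\sin^2\alpha-|W_x|^2}$.*

*(c) Every other oscillator of the lattice is locked: $|\vartheta_x-\vartheta_x^*|\le\varepsilon$. For the locked sites in $B$,*

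$$\vartheta_x^*=\arg W_x-\alpha+\arcsin(\sin\alpha/|W_x|).\tag{3}$$

Part (b) gives the arc-shaped frequency profile of a classical chimera [5]. The proof is in the Supplemental Materials (SM).

The mechanism is as follows. The additional connections join oscillators a quarter wavelength apart, so their fields cancel in the plane wave. If one oscillator is turned by $\pi$, its $G_1$ partners shift slightly, and their combined response holds it in antiphase. Such locked defects form a memory. The connections $G_2$ read this memory and generate the field $W$ in $B$, while spreading only a weak field elsewhere.

The self-trapping is analogous to Onsager's reaction field [16], and its form was suggested by Björck's sequences of constant modulus [17]. The readout resembles an associative memory [18] and uses the unique-sum property of Sidon sets [19].

**Theorem 2.** *Keep the constants of Theorem 1. Let $\mathcal L\subset(0,1)^3$ be any smooth oriented link, and let $\rho>0$ be small enough. For all sufficiently large multiples $L$ of $pm$, Theorem 1 provides a state in which, at all times:*

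*(i) the drifting oscillators are exactly the $x\in B$ with $\operatorname{dist}(x/\ell,\mathcal L)<\rho\sin\alpha$;*

*(ii) along any closed nearest-neighbor path of locked sites in $B$, the phase winds by $2\pi$ times the linking number of the path with $\ell\mathcal L$.*

*Proof.* Let $\Theta$ be half the solid angle subtended by $\mathcal L$. It is continuous modulo $2\pi$ off $\mathcal L$, and along a closed curve it winds by $2\pi$ times the linking number [20]. A thin collar of the boundary of the cube is simply connected and misses $\mathcal L$. There $\Theta$ has a real lift, which we cut off so that $\Theta=0$ near the boundary.

Take $\rho$ so small that the $\rho$-neighborhood of $\mathcal L$ is tubular and stays away from the boundary. Set

$$W_x=\min\{1,\operatorname{dist}(x/\ell,\mathcal L)/\rho\}\,e^{i\Theta(x/\ell)},$$

with $W_x=0$ on the link. Lower moduli in $(\sin\alpha-\varepsilon,\sin\alpha)$ to $\sin\alpha-\varepsilon$, and raise moduli in $[\sin\alpha,\sin\alpha+\varepsilon)$ to $\sin\alpha+\varepsilon$. Theorem 1 now gives (i).

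By Eq. (3), a locked site in $B$ has $\theta_x=kx_1+\psi+\Theta(x/\ell)+r_x$ with $-\varepsilon\le r_x\le\pi/2+\varepsilon$. Outside the tube, $\Theta$ is uniformly continuous. For large $L$, the sum $kx_1+\Theta+r_x$ therefore changes by less than $\pi$ between neighboring locked sites. Adding these changes along the path leaves only the winding of $\Theta$. ∎

The wave fronts thus end on a knotted tube of unsynchronized oscillators and rotate around it. Near the boundary of $B$ we have $W=1$, and the pattern joins the plane wave.

**Phase diagram:** Both theorems cover the whole interval $0<\alpha<\pi/2$, with a kernel chosen for the given $\alpha$. The thresholds found in Ref. [8] are therefore specific to the kernels studied there. The endpoint $\alpha=0$ cannot be included: with $\xi=0$, Eq. (1) is then a gradient flow and all velocities tend to zero.

**Dependence on $R$, $L$, and geometry:** Any ratio $R/L<1/4$ is allowed. The number and weights of the additional connections, and their offsets in units of $L$, depend on neither $L$ nor the link. A more complicated link only requires a finer lattice. As $L\to\infty$, the fraction of drifting oscillators tends to $\lambda^3$ times the volume of the tube, which is positive.

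**Robustness with respect to noise:** The tolerance $\varepsilon_0$ is independent of $L$ and of the link. It also covers disorder in the natural frequencies and any change of the kernel with $\sum_d|\delta G(d)|\le\varepsilon_0$, so no fine tuning is needed.

Gaussian white noise of amplitude $D$ is unbounded, and we then obtain a lifetime estimate. The probability that the knot is lost before time $T$ is at most

$$C L^3(T+1)\,e^{-1/(CD^2)},\tag{4}$$

where $C$ does not depend on $L$ or the link (SM, Sec. VI).

**Beyond phase oscillators:** Consider the nonlocal complex Ginzburg-Landau equation

$$\dot A_x=A_x-(1+ib)|A_x|^2A_x+K(1+ia)\sum_dG(d)(A_{x+d}-A_x).\tag{5}$$

Assume $1+ab>0$ and $a\ne b$, which includes the point $(a,b)=(1,0)$ simulated in Ref. [8]. Choose $G$ for the lag $\alpha=\arctan[|b-a|/(1+ab)]$. Then there is $K_0>0$, independent of $L$ and the link, such that Eq. (5) has permanent chimera filaments of every link type for $0<K<K_0$ (SM, Sec. VII).

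**Discussion and conclusions:** A homogeneous lattice of identical, attractively coupled phase oscillators can hold any knot or link as a chimera filament for all time. One kernel serves all links.

The construction has limits. The additional connections are strong, the filament is much smaller than $R$, and the required lattices are very large. The knot is held by locked defects elsewhere in the lattice, whereas Ref. [8] attributes stability to repulsion between filaments. Whether the knots of the pure top-hat kernel are permanent remains open, as does the case of chaotic oscillators.

## Supplemental Materials

We write $\|f\|$, $\|f\|_1$ and $|f|_\infty$ for the unnormalized Euclidean, sum and maximum norms. Further, $\langle f,g\rangle=\sum\bar f_xg_x$, and $\mathbf 1_X$ is the indicator of $X$. Phases are lifted to $\mathbb R$.

### I. Rotating frame

Let $\Lambda$ be the subgroup generated by $(L/4,0,0)$, $(0,L/p,0)$ and $(0,0,L/p)$. Let $\Gamma$ be generated by $\Lambda$ and $(0,0,L/m)$. Since $p$ is odd,

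$$\Lambda\cong\mathbb Z_4\times\mathbb Z_p^2,\qquad\Gamma\cong\Lambda\times\mathbb Z_m.$$

We call the cosets of $\Lambda$ *cells* and those of $\Gamma$ *fibers*.

Put $\theta_x=kx_1+\psi(t)+\vartheta_x$ and $z=e^{i\vartheta}$. The offsets $\pm s_t$ and $\pm d_t$ contribute factors $\pm i$. Hence $w_xe^{-i(kx_1+\psi)}=(Hz+iSz)_x$, where $S=J+Q$, $J=c(T-T^\dagger)$, and

$$(Hf)_x=\sum_dG_0(d)e^{ikd_1}f_{x+d},\qquad(Tf)_x=\frac1{\sqrt p}\sum_tf_{x+s_t},\qquad(Qf)_x=\frac\mu n\sum_t(f_{x+d_t}-f_{x-d_t}).$$

The operator $H$ is Hermitian and $H1=1$. The operators $J$ and $Q$ are real and antisymmetric, and they annihilate constants. Moreover, $J$ acts within cells and $Q$ within fibers. Equation (1) becomes

$$\dot\vartheta_x=\sin\alpha+\operatorname{Im}\big[e^{-i\alpha}\bar z_x(1+iSz)_x\big]+\eta_x,\tag{S1}$$

$$\eta_x=\xi_x-(\dot\psi+\sin\alpha)+\operatorname{Im}\big[e^{-i\alpha}\bar z_x(Hz-1)_x\big].\tag{S2}$$

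On one fiber, Eq. (S1) is a finite system, independent of $L$, with input $\eta$. Sections II and III study this system. Section IV shows that $\eta$ stays small.

### II. A multistable cell

For a single cell define

$$\Phi_y(\vartheta)=\sin\alpha+\operatorname{Im}\big[e^{-i\alpha}\bar z_y(1+iJz)_y\big],\qquad y\in\Lambda.$$

**Lemma 1.** *For all sufficiently large primes $p$, there are a zero $\vartheta^\dagger$ of $\Phi$ and a number $\delta_*>0$ with these properties.*

*(i) If $\vartheta^\circ$ is $0$ or a translate of $\vartheta^\dagger$, then*

$$\langle\phi,\Phi(\vartheta^\circ+\phi)\rangle\le-\tfrac12\cos\alpha\,\|\phi\|^2\qquad\text{for real }\phi\text{ with }\|\phi\|\le\delta_*.$$

*(ii) Put $v=e^{i\vartheta^\dagger}-1$. Let $\mathcal D$ be the real vector space of functions $y\mapsto i\sum_{\nu\in\Lambda}\sigma_\nu v_{y+\nu}$ with $\sigma_\nu\in\mathbb R$. Then $f\mapsto f_0$ maps $\mathcal D$ onto $\mathbb C$. Also, some $g\in\mathcal D$ has $g_0=0$ and $g_y\ne0$ for all $y\neq0$.*

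*Proof.* Implied constants depend only on $\alpha$.

*Step 1: spectrum.* Put $\omega=e^{2\pi i/p}$. We use the Gauss sum

$$\sum_{t\in\mathbb Z_p}\omega^{q_2t^2+q_1t}=\mathfrak g(q_2)\,\omega^{-q_1^2/(4q_2)},\qquad|\mathfrak g(q_2)|=\sqrt p\qquad(q_2\ne0).$$

On the character $i^{lj}\omega^{q_1y_1+q_2y_2}$ of $\Lambda$, the eigenvalue of $T$ is $i^lp^{-1/2}\sum_t\omega^{q_1t+q_2t^2}$. Its modulus is $1$ if $q_2\ne0$, zero if $q_2=0\ne q_1$, and $\sqrt p$ if $q_1=q_2=0$.

The projection onto $q_1=q_2=0$ averages over each of the four layers of $p^2$ sites. It maps $f$ to a vector of norm at most $\|f\|_1/p$. Therefore

$$\|Jf\|\le2c\|f\|+2cp^{-1/2}\|f\|_1.\tag{S3}$$

Each row of $J$ has Euclidean norm $\sqrt2\,c$.

Let $P$ project onto $q_2\neq0$. On its range $T$ is unitary, so we can define real vectors $e_s=T^sP\mathbf 1_0$ for $s\in\mathbb Z$. They satisfy $\|e_s\|\le1$ and $Je_s=c(e_{s+1}-e_{s-1})$.

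If $p\nmid s$, the sum over $q_1$ in the Fourier series of $e_s$ is again a Gauss sum. This gives

$$|e_s|_\infty\le\frac{4p\sqrt p}{4p^2}=p^{-1/2}.$$

Finally, $\mathbf 1_0-e_0$ equals $1/p$ on $p$ sites and vanishes elsewhere. By Eq. (S3), both this vector and its image under $J$ have norm $O(p^{-1/2})$.

*Step 2: an approximate defect.* Put $r=(1+2\cot^2\alpha)^{-1/2}<1$. The value of $c$ in Eq. (2) gives

$$c(r^{-1}-r)=\cot\alpha,\qquad2cr=\tan\alpha.$$

Let $U=e_0+\sum_{s\ge1}[r^se_s+(-r)^se_{-s}]$. Collecting the coefficient of each $e_s$ yields $JU=\cot\alpha\,(U-e_0)-\tan\alpha\,e_0$. Define

$$\tau=-2\cot\alpha\,(U-e_0),\qquad u=\tau+2Je_0.$$

Then

$$J\tau=2e_0+u\cot\alpha.\tag{S4}$$

Both $\tau$ and $u$ have Euclidean norm $O(1)$ and maximum norm $O(p^{-1/2})$, since the terms with $|s|\ge p$ contribute only $O(r^p)$. Equation (S4) gives $(J\tau)_0\to2$, so $\|\tau\|\ge1/c$ for large $p$.

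Set $\vartheta^a=\pi\mathbf 1_0+\tau$. Then

$$z^a=1-2\,\mathbf 1_0+i\tau+h,\qquad\|h\|=O(p^{-1/2}),\qquad\|h\|_1=O(1).$$

By Eqs. (S3) and (S4), up to errors of Euclidean norm $O(p^{-1/2})$,

$$1+iJz^a\simeq1-2iJe_0-J\tau\simeq z^a-\frac{e^{i\alpha}}{\sin\alpha}\,u.\tag{S5}$$

Hence $\Phi(\vartheta^a)\simeq u\operatorname{Im}z^a/\sin\alpha$, with the product taken site by site. Since $|\operatorname{Im}z^a|_\infty\le|\tau|_\infty$, we obtain $\|\Phi(\vartheta^a)\|=O(p^{-1/2})$.

*Step 3: stability and existence.* For real $\phi$, differentiation gives

$$\langle\phi,D\Phi\,\phi\rangle=-\sum_y\operatorname{Re}\big[e^{-i\alpha}\bar z_y(1+iJz)_y\big]\phi_y^2-2\cos\alpha\,\langle\phi\operatorname{Re}z,J(\phi\operatorname{Im}z)\rangle.\tag{S6}$$

Consider the ball $\|\vartheta-\vartheta^a\|\le p^{-1/4}$. There Eq. (S5) and the row norms of $J$ give $|1+iJz-z|_\infty=O(p^{-1/4})$. Also $|\operatorname{Im}z|_\infty=O(p^{-1/4})$ and $\|\operatorname{Im}z\|=O(1)$. Equation (S3) and the Cauchy–Schwarz inequality then give $\|J(\phi\operatorname{Im}z)\|=O(p^{-1/4})\|\phi\|$.

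For large $p$, the form (S6) is therefore at most $-\frac34\cos\alpha\|\phi\|^2$ throughout the ball. Combined with Step 2, this shows that $\Phi$ points inward on the boundary of the ball. By Brouwer's theorem, $\Phi$ has a zero $\vartheta^\dagger$ inside. The same inequality gives $\|\vartheta^\dagger-\vartheta^a\|=O(p^{-1/2})$.

At $\vartheta=0$ we have $\Phi=0$, and the form (S6) equals $-\cos\alpha\|\phi\|^2$. Continuity and translation invariance give (i).

*Step 4: the space $\mathcal D$.* We have $v=-2\,\mathbf 1_0+i\tau+O(p^{-1/2})$ in Euclidean norm. Regard each $v_y$ as a vector in $\mathbb R^2$. Then

$$\mathsf M=\sum_yv_yv_y^{\mathsf T}=\operatorname{diag}(4,\|\tau\|^2)+O(p^{-1/2})$$

has a bounded inverse. Thus the $v_y$ span $\mathbb R^2$, and $f\mapsto f_0$ is onto. Moreover, $v_y^{\mathsf T}\mathsf M^{-1}v_y$ tends to $1$ for $y=0$ and to $0$, uniformly, for $y\ne0$.

Suppose that for some $y\ne0$, every $f\in\mathcal D$ with $f_0=0$ also had $f_y=0$. Then $f_y$ would be a real-linear function of $f_0$. So there would be a real $2\times2$ matrix $\mathsf N$ with $v_{\nu+y}=\mathsf Nv_\nu$ for all $\nu$. Summing over $\nu$ gives $\mathsf N\mathsf M\mathsf N^{\mathsf T}=\mathsf M$. Hence $v_y^{\mathsf T}\mathsf M^{-1}v_y=v_0^{\mathsf T}\mathsf M^{-1}v_0$, a contradiction.

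The conditions $f_y=0$ therefore define finitely many proper subspaces of $\{f\in\mathcal D:f_0=0\}$. We choose $g$ outside their union. ∎

From now on $p$ is fixed.

### III. Storing one value of the mean field

**Lemma 2.** *For every $\varepsilon_1\in(0,1)$ there are $\mu,n,\eta_0>0$ with the following property. For each $W\in\mathbb C$ with $|W|\le1$, there is a configuration $\vartheta^W$ on $\Gamma\setminus\{0\}$ such that every solution of Eq. (S1) on $\Gamma$ with*

$$|\eta(t)|_\infty\le\eta_0,\qquad|\vartheta_x(0)-\vartheta_x^W|\le\eta_0\quad(x\ne0)$$

*satisfies, for all $t\ge0$,*

$$|\vartheta_x-\vartheta_x^W|\le\varepsilon_1\quad(x\ne0),\qquad|(1+iSz)_0-W|\le\varepsilon_1.$$

*Proof.* All constants below are independent of $W$. We call $\Lambda$ the target cell and put $Y=\Gamma\setminus\Lambda$.

*Step 1: the required drive.* We want a field that pins every site of the target cell except $0$ and produces the value $W$ at $0$.

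The operator $J$ has norm $C_J=2c\sqrt p$ with respect to $|\cdot|_\infty$. Put $\delta_1=\varepsilon_1/(2C_J)$. Let $\zeta_y=e^{-i\alpha}g_y/|g_y|$ for $y\ne0$, and $\zeta_0=0$. By Lemma 1(ii), there are uniformly bounded $f^W\in\mathcal D$ with

$$f_0^W=W-1-i(J\zeta)_0.$$

Choose $M$ so that

$$M\sin\delta_1\min_{y\ne0}|g_y|>4+C_J+\sup_W|f^W|_\infty.\tag{S7}$$

The drive $h^W=Mg+f^W$ ranges over a bounded subset of $\mathcal D$. We can therefore fix $\mu$ such that, for every $W$,

$$h_y^W=i\sum_\nu\sigma_\nu v_{y+\nu}\qquad\text{with}\qquad\sum_\nu|\sigma_\nu|\le\mu.$$

*Step 2: the memory.* The $2n$ cells $\pm d_t+\Lambda$ are distinct and lie in $Y$. Choose disjoint sets $I_\nu\subset\{1,\dots,n\}$ of sizes $\lfloor n|\sigma_\nu|/\mu\rfloor$. For $t\in I_\nu$ put

$$\vartheta^W_{\pm d_t+y}=\vartheta^\dagger_{y+\nu}\qquad(y\in\Lambda),$$

where the sign is that of $\sigma_\nu$. Let $X$ be the union of these cells, so that $|X|\le4p^2n$.

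Put $\vartheta^W=0$ on $Y\setminus X$, and $\vartheta_y^W=\arg\zeta_y$ on $\Lambda\setminus\{0\}$. Let $z^*$ equal $e^{i\vartheta^W}$ on $Y$ and $1$ on $\Lambda$. By construction, $iQz^*=h^W+O(1/n)$ on $\Lambda$.

A site of $Y$ has at most two $Q$-partners in $X$. Indeed, a site with $\mathbb Z_m$-coordinate $s\ne0$ has one such partner for at most each ordered representation $s=\pm4^t\pm4^{t'}$. Since $m=4^{n+2}$, we may treat this as an equation in integers. If $t=t'$, the exponent of $2$ in $s$ is odd and determines the representation. Otherwise this exponent is $2\min(t,t')$, and the residue of $s/4^{\min(t,t')}$ modulo $4$ determines the sign of the smaller term. The representation is then unique up to order.

It follows that $Qz^*=O(1/n)$ on $Y$. Also, the matrix $\mathbf 1_YQ\mathbf 1_X$ has absolute row sums at most $2\mu/n$ and absolute column sums at most $2\mu$. The Schur test gives

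$$\|\mathbf 1_YQ\mathbf 1_X\|=\|\mathbf 1_XQ\mathbf 1_Y\|\le\beta:=2\mu/\sqrt n.\tag{S8}$$

Moreover, $\|Q\|\le2\mu$ and $|Qf|_\infty\le\beta\|f\|$.

*Step 3: the memory persists, whatever the target cell does.* Put $\phi=\vartheta-\vartheta^W$ on $Y$ and $\phi=0$ on $\Lambda$. Fix

$$\delta=\min\Big(\delta_*,\varepsilon_1,\frac{\cos\alpha}{32\mu}\Big),\qquad\Delta=\frac{5(20\mu p+1)}{\cos\alpha}.$$

Consider the region where $\|\phi\|\le\Delta$ and $\phi$ has norm at most $\delta$ on each cell. There $\|z-z^*\|\le\Delta+4p$, so

$$|iQz-h^W\mathbf 1_\Lambda|_\infty\le Cn^{-1/2},\tag{S9}$$

with $C$ independent of $n$.

On $Y$ we have $\dot\phi=\Phi+\operatorname{Re}(e^{-i\alpha}\bar z\,Qz)+\eta$. On each cell of $Y$, Lemma 1(i) and Eq. (S9) give

$$\tfrac12\tfrac d{dt}\|\phi\|_{\rm cell}^2\le-\tfrac12\cos\alpha\,\|\phi\|_{\rm cell}^2+2p\,(Cn^{-1/2}+\eta_0)\|\phi\|_{\rm cell}.\tag{S10}$$

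For the total norm, write $z-1=i\phi+E$. Then $|E|\le\delta|\phi|$ on $Y\setminus X$, $|E|\le3$ on $X$, and $|E|\le2$ on $\Lambda$. Since $\langle\phi,Q\phi\rangle=0$ and $Q1=0$,

$$\langle z\phi,Qz\rangle=i\langle(z-1)\phi,Q\phi\rangle+\langle z\phi,QE\rangle.$$

We have $|z-1|\le\delta$ on $Y\setminus X$ and $|z-1|\le2$ on $X$. By Eq. (S8), the first term is at most $(2\mu\delta+2\beta)\|\phi\|^2$ in modulus. Splitting $E$ into its three parts bounds the second term by

$$2\mu\delta\|\phi\|^2+3\beta\sqrt{|X|}\,\|\phi\|+4\mu\sqrt{|\Lambda|}\,\|\phi\|\le2\mu\delta\|\phi\|^2+20\mu p\,\|\phi\|.$$

Therefore

$$\tfrac12\tfrac d{dt}\|\phi\|^2\le-\big(\tfrac12\cos\alpha-4\mu\delta-2\beta\big)\|\phi\|^2+(20\mu p+\|\eta\|)\|\phi\|.\tag{S11}$$

Now choose $n$ so large that

$$2\beta\le\tfrac18\cos\alpha,\qquad Cn^{-1/2}\le\tfrac12\varepsilon_1,\qquad2pCn^{-1/2}<\tfrac14\delta\cos\alpha.$$

Then choose $\eta_0<\delta_1$ so small that $\eta_0\sqrt{|\Gamma|}<\min(1,\delta)$ and $2p\eta_0<\frac14\delta\cos\alpha$.

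The right side of Eq. (S10) is negative at $\|\phi\|_{\rm cell}=\delta$. That of Eq. (S11) is negative at $\|\phi\|=\Delta$. The solution starts inside the region and so never leaves it. In particular, Eq. (S9) holds for all time.

*Step 4: the target cell.* For $y\in\Lambda\setminus\{0\}$, Eqs. (S1) and (S9) give

$$\dot\vartheta_y=-M|g_y|\sin(\vartheta_y-\arg\zeta_y)+\text{remainder}.$$

The remainder is bounded by the right side of Eq. (S7). Thus the interval $|\vartheta_y-\arg\zeta_y|\le\delta_1$ is invariant.

Since $J_{00}=0$, it follows that $|(Jz)_0-(J\zeta)_0|\le\varepsilon_1/2$. Since $g_0=0$, Eq. (S9) gives $|i(Qz)_0-f_0^W|\le\varepsilon_1/2$. The definition of $f_0^W$ completes the proof. ∎

### IV. Stability of the background

Let $Z=B+\Gamma$ be the union of the fibers that meet $B$. Define $\psi(t)$ as the mean of $\theta_x-kx_1$ over $x\notin Z$.

**Lemma 3.** *Fix $p,n,\mu$ and $\eta_0>0$. If $\lambda$ and $\varepsilon_0$ are small enough, the following holds for all large $L$. Suppose $|\theta_x(0)-kx_1|\le\varepsilon_0$ for $x\notin Z$, and $|\xi|_\infty\le\varepsilon_0$. Then, for any initial phases on $Z$ and all $t\ge0$, the quantities*

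$$|\eta|_\infty,\qquad|Hz-1|_\infty,\qquad|\dot\psi+\sin\alpha|,\qquad\max_{x\notin Z}|\vartheta_x|$$

*are at most $\eta_0$.*

*Proof.* Constants $C$ are independent of $L$, $\lambda$ and $\varepsilon_0$. Put $\|f\|_*=L^{-3/2}\|f\|$. The fraction $f_Z=|Z|/L^3$ is at most $\lambda^3|\Gamma|$, and we take it below $1/2$. The operators $H$ and $S$ are uniformly bounded. Since $G_0\le CL^{-3}$, we also have $|Hf|_\infty\le C\|f\|_*$.

We first show that there is $\gamma>0$, independent of $L$, such that real $\phi$ with zero sum satisfy

$$\langle\phi,(1-H)\phi\rangle=\tfrac12\sum_{x,d}G_0(d)\cos(kd_1)(\phi_{x+d}-\phi_x)^2\ge\gamma\|\phi\|^2.\tag{S12}$$

On the support of $G_0$ we have $\cos kd_1\ge\cos2\pi\varrho>0$. So we may keep only the cube $|d_i|\le N=\lfloor R/2\rfloor$, on which the weights are at least a constant times $(2N+1)^{-3}$. The uniform average over this cube has Fourier multiplier $\prod_iD_N(q_i)$, where

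$$D_N(q)=\frac{\sin[(2N+1)q/2]}{(2N+1)\sin(q/2)},\qquad|q|\le\pi.$$

If $(2N+1)|q|\ge2\pi$, then $|D_N(q)|\le1/2$. Only boundedly many other nonzero $q=2\pi j/L$ remain. For these, $D_N\to\sin(\pi\varrho j)/(\pi\varrho j)$, whose modulus is below $1$. This proves Eq. (S12).

Now put $\phi=\vartheta$ off $Z$ and $\phi=0$ on $Z$, so that $\phi$ has zero sum. With the Hermitian operator $\mathcal H=H+iS-1$, Eq. (1) reads

$$\dot\theta_x+\sin\alpha=\operatorname{Im}\big[e^{-i\alpha}\bar z_x(\mathcal H(z-1))_x\big]+\xi_x.\tag{S13}$$

We have $\|z-1\|_*\le\|\phi\|_*+2\sqrt{f_Z}$. Averaging Eq. (S13) off $Z$ and using Eq. (S2), we get

$$|\dot\psi+\sin\alpha|+|Hz-1|_\infty+|\eta|_\infty\le C\big(\|\phi\|_*+\sqrt{f_Z}+\varepsilon_0\big).\tag{S14}$$

Consider the region where $\|\phi\|_*\le\kappa$ and $\phi$ has norm at most $\delta\le1$ on each fiber. There $z-1=i\phi+E$ with $\|E\|_*\le\delta\|\phi\|_*+2\sqrt{f_Z}$, and $\|(z-1)\phi\|_*\le\delta\|\phi\|_*$.

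Multiply Eq. (S13) by $\phi_x$ and sum. Constant terms drop out because $\phi$ has zero sum. The leading term is $\cos\alpha\,\langle\phi,(H-1)\phi\rangle$, because $S$ is antisymmetric. Hence

$$\tfrac12\tfrac d{dt}\|\phi\|_*^2\le-(\gamma\cos\alpha-C\delta)\|\phi\|_*^2+C\big(\sqrt{f_Z}+\varepsilon_0\big)\|\phi\|_*.\tag{S15}$$

On a fiber outside $Z$, the linearization of Eq. (S1) at zero is $-\cos\alpha+S\sin\alpha$. Therefore

$$\tfrac12\tfrac d{dt}\|\phi\|_{\rm fiber}^2\le-(\cos\alpha-C\delta)\|\phi\|_{\rm fiber}^2+C|\eta|_\infty\|\phi\|_{\rm fiber}.\tag{S16}$$

Choose $\delta\le\eta_0$ so that both damping coefficients are positive. Next choose $\kappa$ small compared with $\delta$. Finally, make $\sqrt{f_Z}$ and $\varepsilon_0$ small compared with $\kappa$.

By Eqs. (S14)–(S16), each constraint defining the region decreases strictly when it is attained, and the right side of Eq. (S14) is at most $\eta_0$. Initially $|\phi|_\infty\le2\varepsilon_0$, so the solution starts inside the region and stays there. ∎

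### V. Proof of Theorem 1

Let $\varepsilon_1\le\varepsilon/4$ be small in terms of $\alpha$ and $\varepsilon$, as specified below. Apply Lemma 2, taking $\eta_0\le\varepsilon_1$. Then apply Lemma 3, requiring in addition

$$2\varepsilon_0\le\eta_0,\qquad\lambda\le\frac1{2pm},\qquad\lambda^3|\Gamma|\le\varepsilon.$$

The second condition places distinct sites of $B$ in distinct fibers.

Set $\vartheta^*=0$ off $Z$. For $x\in B$, set $\vartheta^*_{x+y}=\vartheta_y^{W_x}$ for $y\in\Gamma\setminus\{0\}$. At $x$ itself, use Eq. (3) if $|W_x|>\sin\alpha$, and any value otherwise.

Lemma 3 controls $\dot\psi$, the sites off $Z$, and the input $\eta$ for all time. Since $|\psi(0)|\le\varepsilon_0$, Lemma 2 applies to every fiber in $Z$. This proves (c) off $B$. It also proves (a), with error at most $2\varepsilon_1$.

At $x\in B$, Eq. (S1) becomes

$$\dot\vartheta_x=\sin\alpha-|W_x|\sin(\vartheta_x+\alpha-\arg W_x)+e_x(t),\qquad|e_x|\le2\varepsilon_1.$$

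Suppose $|W_x|\le\sin\alpha-\varepsilon$. Then $\dot\vartheta_x\ge\varepsilon/2$. Comparison with the equations having $e_x=\pm2\varepsilon_1$ confines the limit points of $\vartheta_x/t$ between the two rotation rates

$$\sqrt{(\sin\alpha\pm2\varepsilon_1)^2-|W_x|^2}.$$

For small $\varepsilon_1$ this gives (b), uniformly in $W_x$.

Suppose $|W_x|\ge\sin\alpha+\varepsilon$. Put

$$\varepsilon'=\min\Big\{\varepsilon,\ \alpha,\ \arccos\frac{\sin\alpha}{\sin\alpha+\varepsilon}\Big\}.$$

On the interval $|\vartheta_x-\vartheta^*_x|\le\varepsilon'$, the argument of the sine lies in $[0,\pi/2]$. The unperturbed velocity vanishes at the center and points strictly inward at both ends. By compactness, its modulus at the ends has a positive lower bound independent of $W_x$. Choose $2\varepsilon_1$ below this bound and below $\varepsilon'$. The interval then contains the initial phase and is invariant, which proves (c) on $B$. ∎

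### VI. Gaussian noise

Replace $\xi_x\,dt$ in Eq. (1) by $D\,d\mathcal B_x$, with independent Brownian motions $\mathcal B_x$. Let $d\chi_x=-\chi_x\,dt+D\,d\mathcal B_x$ with $\chi(0)=0$. Then $\theta-\chi$ solves Eq. (1) with a continuous perturbation bounded by $(1+2\|G\|_1)|\chi|_\infty$. The norm $\|G\|_1$ is bounded independently of $L$.

As long as $|\chi|_\infty\le\varepsilon_0/(1+2\|G\|_1)$, Theorem 1 applies to $\theta-\chi$. For $\theta$ itself, (a) and (c) then hold with $2\varepsilon$ in place of $\varepsilon$, and each oscillator in the tube advances by at least $\varepsilon t/2-\varepsilon$ relative to $\psi$. The winding numbers are unchanged, since $\pi/2+4\varepsilon<\pi$.

For $t\in[j,j+1]$, integration by parts gives

$$|\chi_x(t)|\le|\chi_x(j)|+2D\sup_{j\le s\le j+1}|\mathcal B_x(s)-\mathcal B_x(j)|.$$

The variable $\chi_x(j)$ is centered Gaussian with variance at most $D^2/2$. The supremum has a Gaussian tail by the reflection principle. A union bound over sites and unit time intervals gives Eq. (4).

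### VII. Nonlocal complex Ginzburg-Landau equation

Complex conjugation reverses the signs of $a$ and $b$, so we may assume $b>a$. Then $(1-ib)(1+ia)=\sigma e^{-i\alpha}$ with $\sigma>0$ and $0<\alpha<\pi/2$.

Put $\Sigma_x=\sum_dG(d)(A_{x+d}/A_x-1)$, and use the isochron phase $\theta_x=\arg A_x-b\ln|A_x|$ [21]. Equation (5) is equivalent to

$$\tfrac d{dt}\ln|A_x|=1-|A_x|^2+K\operatorname{Re}[(1+ia)\Sigma_x],\qquad\dot\theta_x=-b+K\sigma\operatorname{Im}[e^{-i\alpha}\Sigma_x].$$

While all $|A_x|$ lie in $[1/2,2]$, the sums $\Sigma_x$ are bounded independently of $L$. For a suitable constant $C$ and small $K$, the set $\big|\ln|A|\big|_\infty\le CK$ is therefore forward invariant. On this set, $A_{x+d}/A_x=e^{i(\theta_{x+d}-\theta_x)}+O(K)$.

Remove the constant frequency $-b+K\sigma\|G\|_1\sin\alpha$ and rescale time by $K\sigma$. The phases then obey Eq. (1) with $|\xi|_\infty=O(K)$, uniformly in $L$ and $t$. For small $K$ this is below $\varepsilon_0$, and Theorems 1 and 2 apply.
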